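# FREENESS AND RIGIDITY OF ITERATED SHIMURA INTEGRALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin proved that iterated integrals of cusp forms define a noncommutative cohomology class which is trivial on the stabilizers of cusps. We prove a sharp converse. If one of the forms has weight at least 3, the class is trivial on a subgroup only when this subgroup fixes a cusp or a point of the upper half plane. Moreover, the values of the cocycle generate a free group, in which it represents the universal cuspidal class. Its conjugation invariants separate closed geodesics, and a finite truncation of the iterated integral already separates points. Weight two is treated as well. The last section reviews related work and lists open problems.

## §0. Introduction

Let $\Gamma\subset SL(2,\mathbf Z)$ be a subgroup of finite index, $H$ the upper half plane, and $\overline H$ its union with the cusps. To a finite family of cusp forms, Manin attached in [Ma1], [Ma2] generating series $J_a^b$ of iterated integrals, for $a,b\in\overline H$. They lie in a free prounipotent group $\Pi$ on which $P\Gamma$ acts. Theorem 2.4.1 of [Ma2] says that $\gamma\mapsto J^a_{\gamma a}$ is a cocycle, that its class $\zeta\in H^1(P\Gamma,\Pi)$ is independent of $a$, and that $\zeta$ is cuspidal.

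This leaves open what else $\zeta$ satisfies. Its linear term, the classical Eichler–Shimura class, satisfies much more. In odd weight, for instance, it vanishes on every hyperbolic cyclic subgroup.

We show that none of this extra vanishing survives iteration. Assume that one of the forms has weight $\ge3$. Theorem 2.2.1 and Corollary 2.5.1 give the following.

- The restriction of $\zeta$ to a subgroup is trivial if and only if the subgroup fixes a point of $\overline H$.
- Every group relation between the $J_a^b$ follows from $J_b^cJ_a^b=J_a^c$. Consequently, every cuspidal class, with any coefficient group, is an image of the Shimura cocycle.
- The conjugation invariant iterated integrals studied by Hain [Ha], taken along one closed geodesic, determine the forms and the geodesic up to a simultaneous isometry of $H$. In particular, those of the single form $\Delta$ separate all hyperbolic conjugacy classes of $SL(2,\mathbf Z)$.
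- The map $z\mapsto J_a^z$, truncated in some finite degree, is injective on $\overline H$.

For comparison, the injectivity theorem of Bruggeman and Choie [BrCh] recovers the forms from the class on the whole of $\Gamma$, and uses only its linear term. Our method is a variant of the moment technique of Wermer [We], combined with the growth of Eichler integrals near the real line.

In §1 we prove the analytic facts, which do not involve modular forms. The main theorem is stated in §2, where freeness and universality are established. Closed geodesics are the subject of §3, finite truncations of §4, and weight two of §5. Finally, §6 discusses earlier work and what remains open.

## §1. Vanishing moments and abstract relations between iterated integrals

**1.1. Iterated integrals: notation.** Let $V$ be a finite dimensional complex vector space with a basis $(A_v)$. Let $\Pi$ be the group of group-like elements of $\mathbf C\langle\langle A_v\rangle\rangle$. For a word $w=v_1\dots v_n$, denote by $\langle w,x\rangle$ the coefficient of $A_{v_1}\dots A_{v_n}$ in $x$. By the shuffle relations, these functions span an algebra $\mathcal O$ of functions on $\Pi$.

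For a holomorphic $V$-valued 1-form $\Omega=\sum A_v\omega_v$ on $H$, put
$$J_a^z(\Omega):=1+\sum_{n\ge1}\int_a^z\Omega(z_1)\int_a^{z_1}\Omega(z_2)\dots\int_a^{z_{n-1}}\Omega(z_n)\in\Pi .$$
An endpoint may lie on $\partial H=\mathbf P^1(\mathbf R)$, provided it is approached along a geodesic on which $\Omega$ is absolutely integrable. We have
$$J_b^cJ_a^b=J_a^c,\qquad dJ_a^z=\Omega\,J_a^z. \tag{1.1}$$

If $F:H\to\Pi$ satisfies $dF=\Omega F$, then $d\langle vw,F\rangle=\langle w,F\rangle\,\omega_v$. Since $\mathcal O$ is an algebra, for any $P,Q\in\mathcal O$ there is an $R\in\mathcal O$, *independent of $\Omega$ and $F$*, such that
$$P(F)\,dQ(F)=dR(F). \tag{1.2}$$

**1.2. Vanishing moments.** Let $S$ be a disjoint union of connected Riemann surfaces $S_1,\dots,S_n$. Let $c_i\subset S_i$ be a closed subset which is a connected oriented smooth curve, possibly with endpoints and possibly noncompact. Let $m_i$ be nonzero integers. We write $c$ both for the chain $\sum m_ic_i$ and for its support.

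**1.2.1. Proposition.** *Let $\mathcal A$ be a unital algebra of holomorphic functions on $S$ with the following properties.*

*(a) $\int_{c_i}|dP|<\infty$ for all $P\in\mathcal A$ and all $i$.*

*(b) Every $p\in S$ outside a countable set is separated by $\mathcal A$ from each other point of $S$.*

*(c) $\int_cP\,dQ=0$ for all $P,Q\in\mathcal A$.*

*Then each $S_i\setminus c_i$ has a connected component on which every function of $\mathcal A$ is bounded.*

This belongs to the circle of results of [We], [Bi], [Ro], [HarLa], and the idea of following a Cauchy transform across the image of the curve comes from there. We include a proof because we need noncompact curves and infinitely generated algebras.

For a linear functional $L$ on $\mathcal A$ and $Q\in\mathcal A$, put $(QL)(P):=L(QP)$. The *rank* of $L$ is $\dim\mathcal AL$, that is, the rank of the bilinear form $L(QP)$. Let $\varepsilon_p$ be evaluation at $p$. We say that $L$ *contains* $p$ if $\varepsilon_p\in\mathcal AL$.

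**1.2.2. Lemma.** *(i) If $\mathcal A$ separates $p$ from $q$, then $L$ contains $p$ if and only if $L+m\varepsilon_q$ does.*

*(ii) If $L$ has finite rank and $m\ne0$, then at least one of $L$ and $L+m\varepsilon_p$ contains $p$.*

*(iii) Let $L_p$ be functionals of bounded rank depending holomorphically on $p$ in a connected open set $W\subset S$. Then either the set of $p$ such that $L_p$ contains $p$, or its complement in $W$, is countable.*

**Proof.** (i) Choose $R\in\mathcal A$ with $R(p)=1$ and $R(q)=0$. If $\varepsilon_p=QL$, then $\varepsilon_p=RQ(L+m\varepsilon_q)$. The converse is symmetric.

(ii) Let $I=\{Q\mid QL=0\}$. The space $\mathcal AL\cong\mathcal A/I$ lies in $(\mathcal A/I)^*$, and so coincides with it by dimension. If $L$ does not contain $p$, some $Q\in I$ therefore has $Q(p)\ne0$. Then $Q(L+m\varepsilon_p)=mQ(p)\varepsilon_p$.

(iii) Let $r$ be the maximal rank. Choose $Q_1,\dots,Q_r$ and $P_1,\dots,P_r$ with $\det(L_p(Q_iP_j))\not\equiv0$. Away from the zeros of this determinant, the $Q_iL_p$ form a basis of $\mathcal AL_p$. There $L_p$ contains $p$ if and only if, for every $P_0\in\mathcal A$, the matrix of values of $\varepsilon_p,Q_1L_p,\dots,Q_rL_p$ at $P_0,\dots,P_r$ has determinant zero. These determinants are holomorphic on $W$. Either all of them vanish identically, or their common zeros are countable. $\square$

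**Proof of Proposition 1.2.1.** By (b), the functions constant on a given $S_i$ form a proper subspace of $\mathcal A$. Hence some $h\in\mathcal A$ is nonconstant on every $S_i$. By (a), $h$ has limits along the noncompact ends of $c$, and the closure $K$ of $h(c)$ is compact and nowhere dense.

Let $K_0\subset K$ consist of these limits, the values of $h$ at the endpoints of $c$, and its values at its critical points lying on $c$. The sets $K_0$ and $h^{-1}(K_0)$ are closed and countable. Removing them does not disconnect any domain.

(A) *The Cauchy transform.* For $t\notin K$ put
$$L_t(P):=\frac1{2\pi i}\int_c\frac{P\,dh}{h-t}.$$
Expanding in $t^{-1}$ and using (c), we get $L_t=0$ for large $t$.

Let $t_0\notin K_0$. Then $c\cap h^{-1}(t_0)$ is a finite, possibly empty, set of interior points $q_1,\dots,q_s$ of $c$, none of them critical for $h$. Choose small disjoint closed discs $B_j$ around the $q_j$, on which $h$ is injective and which $c$ cuts into a left and a right half. In each $B_j$, push $c$ across the left half to the boundary of the disc.

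The same integral over the new chain defines functionals $\Lambda_t$ which are holomorphic in a whole disc $D$ around $t_0$. We take $D$ inside all the $h(B_j)$. Cauchy's formula gives
$$L_t=\Lambda_t+\sum_q m(q)\,\varepsilon_q,\qquad t\in D\setminus K. \tag{1.3}$$
Here $q$ runs over the points of the left halves with $h(q)=t$, and $m(q)=m_i$ on $S_i$.

(B) *The ranks are finite.* Call $t_0\notin K_0$ good if the rank of $L_t$ is bounded for $t\notin K$ near $t_0$. The good points form a nonempty open set.

Take any $t_0\notin K_0$, and suppose that its disc $D$ contains a good point. By (1.3), the rank of $\Lambda_t$ is at most some $r$ on a nonempty open subset of $D$. This bound is expressed by the vanishing of holomorphic minors, so it holds on all of $D$. By (1.3) again, $t_0$ is good.

Since $\mathbf C\setminus K_0$ is connected, all its points are good. Thus each family $\Lambda_t$ has bounded rank.

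(C) *A dichotomy.* The set $S^\circ=S\setminus h^{-1}(K)$ is open and dense. Put
$$Y:=\{p\in S^\circ\mid L_{h(p)}\text{ contains }p\}.$$
Call $Y$ *thin* at a point if its intersection with some neighborhood $W$ is countable. Call it *thick* there if it contains all but countably many points of $W\cap S^\circ$ for some neighborhood $W$. These conditions are open and mutually exclusive.

Let $p_0\notin c\cup h^{-1}(K_0)$. Apply (A) to $t_0=h(p_0)$, with discs $B_j$ missing $p_0$. Take a connected neighborhood $W$ of $p_0$ which misses the $B_j$ and has $h(W)\subset D$. By (b), (1.3) and Lemma 1.2.2 (i), for all but countably many $p\in W\cap S^\circ$ we have $p\in Y$ if and only if $\Lambda_{h(p)}$ contains $p$. By Lemma 1.2.2 (iii), $Y$ is thin or thick at $p_0$.

Hence, for each component $U$ of $S\setminus c$, the set $Y$ is either thin at all points of $U\setminus h^{-1}(K_0)$ or thick at all of them.

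(D) *Crossing the curve.* Choose $q_1\in c_i\setminus h^{-1}(K_0)$ and apply (A) to $t_0=h(q_1)$. Let $W=B_1\cap h^{-1}(D)$. As in (C), the terms of (1.3) coming from $B_2,\dots,B_s$ can be ignored for all but countably many $p\in W$.

If $\Lambda_{h(p)}$ contains $p$ for all but countably many $p\in W$, then $Y$ is thick on the right half of $W$. Otherwise, parts (iii) and (ii) of the Lemma show that $\Lambda_{h(p)}+m_i\varepsilon_p$ contains $p$ for all but countably many $p\in W$. Then $Y$ is thick on the left half. In either case, (C) shows that $Y$ is dense in some component $U$ of $S_i\setminus c_i$.

For $p\in Y$ we have $\varepsilon_p=QL_{h(p)}$ for some $Q$, so $|P(p)|\le C_p\sup_c|P|$ for all $P\in\mathcal A$. Applying this to the powers of $P$ gives $|P(p)|\le\sup_c|P|$. By density this holds on $U$. $\square$

**1.3. Abstract relations.**

**1.3.1. Lemma.** *Let $F:S\to\Pi$ be holomorphic and nonconstant on each component. Then either the algebra $\{P(F)\mid P\in\mathcal O\}$ satisfies (b), or $F\circ\psi=F$ for some biholomorphic map $\psi$ between two disjoint discs in $S$.*

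**Proof.** The pairs $p\ne q$ with $F(p)=F(q)$ form an analytic subset of the complement of the diagonal in $S\times S$. If it is uncountable, it contains a holomorphic curve. The fibers of $F$ are discrete, so neither projection is constant on this curve. Near a general point, the curve is the graph of the required $\psi$. $\square$

Call a holomorphic function on $H$, scalar or vector valued, *wild* if it is unbounded in every neighborhood of every point of $\partial H$.

**1.3.2. Proposition.** *Let $\Omega_1,\dots,\Omega_n$ be holomorphic $V$-valued forms on $H$ with wild primitives. Let $a_i\ne b_i$ be points of $H\cup\partial H$, and assume that $\Omega_i$ is absolutely integrable on the geodesic $c_i$ from $a_i$ to $b_i$. Put*
$$J_i:=J_{a_i}^{b_i}(\Omega_i),\qquad F_i(z):=J_{a_i}^z(\Omega_i)\,J_{i-1}\dots J_1 .$$
*If $J_n\dots J_1=1$, then $F_j\circ\psi=F_i$ for some $i\le j$ and some biholomorphic map $\psi$ between discs in $H$, where $i<j$ or $\psi\ne\mathrm{id}$. In particular, $\psi^*\Omega_j=\Omega_i$.*

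**Proof.** Let $S$ consist of $n$ copies of $H$, let $F=F_i$ on the $i$-th copy, and let $\mathcal A=\{P(F)\mid P\in\mathcal O\}$. Take all $m_i=1$.

Condition (a) follows from absolute integrability. Condition (c) follows from (1.2), because $F_i(b_i)=F_{i+1}(a_{i+1})$ and $F_n(b_n)=1=F_1(a_1)$.

The linear term of $F_i$ is a primitive of $\Omega_i$, so it is unbounded on every component of $H\setminus c_i$. By Proposition 1.2.1, condition (b) must fail, and Lemma 1.3.1 applies. $\square$

## §2. Freeness and universality of the Shimura cocycle

**2.1. The Shimura class.** Let $\Gamma\subset SL(2,\mathbf R)$ be any lattice, $P\Gamma$ its image in $PSL(2,\mathbf R)$, and $\overline H$ the union of $H$ with the cusps of $\Gamma$. Let $f=(f_1,\dots,f_r)$ be linearly independent cusp forms for $\Gamma$, of integer weights $k_1\ge\dots\ge k_r\ge2$. With $e_1,e_2$ the standard basis of $\mathbf C^2$, put
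$$V:=\bigoplus_i\mathrm{Sym}^{k_i-2}\mathbf C^2,\qquad \Omega_f:=\bigoplus_i f_i(z)\,(ze_1+e_2)^{k_i-2}\,dz .$$
The canonical form of [Ma2], 2.3, is the case in which $f$ is a union of bases of some spaces $S_k(\Gamma)$. We write $J_a^b$ for $J_a^b(\Omega_f)$.

An element $g\in SL(2,\mathbf C)$ acts on $V$ and on $\Pi$; denote this action by $g_*$. For real $g$ with lower row $(c,d)$, let $f|g$ be the family of functions $f_i(gz)(cz+d)^{-k_i}$. Then $g^*\Omega_f=g_*\Omega_{f|g}$, and hence
$$J_{ga}^{gb}(\Omega_f)=g_*J_a^b(\Omega_{f|g}). \tag{2.1}$$

The Shimura class $\zeta\in H^1(P\Gamma,\Pi)$ is represented by $u(\gamma):=J^a_{\gamma a}$. As in [Ma2], a cocycle satisfies $u(\gamma\delta)=u(\gamma)\,\gamma u(\delta)$ and is equivalent to $\gamma\mapsto n^{-1}u(\gamma)\,\gamma n$. In other words, we have a homomorphism
$$\rho_f:\Gamma\to\mathcal G:=\Pi\rtimes SL(2,\mathbf C),\qquad \gamma\mapsto(u(\gamma),\gamma).$$
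Changing $a$ conjugates it by an element of $\Pi$.

By a *class function* we mean a conjugation invariant function on $\mathcal G$ which is a finite sum of terms $P(x)\phi(g)$, with $P\in\mathcal O$ and $\phi$ a polynomial.

Put $\Gamma_f:=\{g\in SL(2,\mathbf R)\mid f|g=f\}$. This is a proper closed subgroup whose Lie algebra is stable under $\Gamma$. Since $\Gamma$ acts irreducibly on $\mathfrak{sl}_2(\mathbf R)$, the group $\Gamma_f$ is discrete. It therefore contains $\Gamma$ with finite index and has the same cusps. If $\Gamma=SL(2,\mathbf Z)$, which is a maximal discrete subgroup, then $\Gamma_f=\Gamma$.

**2.2. The main result.** In §§2–4 we assume that $k_1\ge3$, and we write $\varphi=f_1$, $k=k_1$. We denote by $f'$ a second such family, with the same weights, for a lattice $\Gamma'$.

**2.2.1. Theorem.** *(i) The restriction of $\zeta$ to a subgroup $G\subset P\Gamma$ is trivial if and only if $G$ fixes a point of $\overline H$.*

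*(ii) For any $a\in\overline H$, the series $J_a^z$, $z\in\overline H\setminus\{a\}$, freely generate a free subgroup of $\Pi$.*

*(iii) Let $\gamma\in\Gamma$ and $\gamma'\in\Gamma'$ be hyperbolic. All class functions take the same values at $\rho_f(\gamma)$ and $\rho_{f'}(\gamma')$ if and only if $\gamma'=g\gamma g^{-1}$ and $f'|g=f$ for some $g\in SL(2,\mathbf R)$. For $f'=f$, this means that $\gamma$ and $\gamma'$ are conjugate in $\Gamma_f$.*

*(iv) There is an integer $d=d(f)$ such that, for all $a\ne b$ in $\overline H$, the series $J_a^b-1$ has a nonzero term of degree $\le d$.*

Part (ii) is proved in 2.4, parts (i) and (iii) in §3, and part (iv) in §4.

**2.3. Growth and local rigidity.** Let $\mathcal E$ be the finite dimensional space of functions $E$ on $H$ with $E'=\varphi P$, where $P$ is a polynomial of degree $\le k-2$. It is stable under $E\mapsto E\circ\delta$ for $\delta\in\Gamma$.

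**2.3.1. Lemma.** *Any product $E_1\dots E_s$, $s\ge1$, of nonconstant elements of $\mathcal E$ is wild.*

**Proof.** Write $E_j'=\varphi P_j$. Fix a closed disc $B\subset H$ whose center $z_0$ has $\varphi(z_0)\ne0$, and let $\|\cdot\|$ be the supremum norm on $B$.

Let $\xi\in\mathbf R$ be a root of no $P_j$. Choose $\delta_n\in\Gamma$ with $z_n=\delta_nz_0\to\xi$, and put $y_n=\mathrm{Im}\,z_n$. The function $|\varphi(z)|(\mathrm{Im}\,z)^{k/2}$ is $\Gamma$-invariant, and $|\delta_n'(z_0)|=y_n/\mathrm{Im}\,z_0$. Hence
$$|(E_j\circ\delta_n)'(z_0)|=C\,|P_j(z_n)|\,y_n^{1-k/2}\to\infty,$$
and so $\|E_j\circ\delta_n\|\to\infty$.

A product of nonzero holomorphic functions is nonzero. By compactness of the unit sphere of $\mathcal E$, there is an $\epsilon>0$ such that $\|G_1\dots G_s\|\ge\epsilon\prod\|G_j\|$ for all $G_j\in\mathcal E$. Thus the supremum of $|E_1\dots E_s|$ on $\delta_nB$ tends to infinity. The discs $\delta_nB$ shrink to $\xi$, and the points $\xi$ considered are dense in $\partial H$. $\square$

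**2.3.2. Lemma.** *Let $\psi$ be a biholomorphic map between discs in $H$, and let $g\in SL(2,\mathbf C)$. If $\psi^*\Omega_{f'}=g_*\Omega_f$, then $g$ is real, $\psi(z)=gz$, and $f'|g=f$. In particular, $\psi^*\Omega_f=\Omega_f$ implies $\psi=\mathrm{id}$.*

**Proof.** Compare the first components. Since $k\ge3$, the vectors $\psi(z)e_1+e_2$ and $g(ze_1+e_2)$ are proportional, so $\psi(z)=gz$.

We then have $f_i'(gz)(cz+d)^{-k_i}=f_i(z)$ on an open subset of $H\cap g^{-1}H$. The intersection of two round discs in the sphere is connected, so the identity holds on all of $H\cap g^{-1}H$.

Suppose $g^{-1}H\ne H$. Then one of these two discs meets the boundary of the other. So $f_1$ or $f_1'$ extends holomorphically across a real interval, which contradicts Lemma 2.3.1. Thus $gH=H$ and $g$ is real. $\square$

**2.4. Absence of relations.** Call a product $J_{a_n}^{b_n}\dots J_{a_1}^{b_1}$, with $n\ge1$ and $a_i,b_i\in\overline H$, *reduced* if $a_i\ne b_i$ and $b_i\ne a_{i+1}$ for all $i$.

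**2.4.1. Proposition.** *(i) No reduced product equals $1$.*

*(ii) Suppose that $J_{a'}^{b'}(\Omega_{f'})=g_*J_a^b(\Omega_f)$, where $a\ne b$ and $g\in SL(2,\mathbf C)$. Then $g$ is real, $f'|g=f$, $a'=ga$ and $b'=gb$.*

**Proof.** (i) Let $J_n\dots J_1=1$ be a reduced relation with $n$ minimal. By Lemma 2.3.1, Proposition 1.3.2 applies. By Lemma 2.3.2, it gives $i<j$ with $F_i=F_j$.

Evaluating at $a_j$, we get $J_{j-1}\dots J_i=J_{a_i}^{a_j}$, that is,
$$J_{j-1}\dots J_{i+1}\,J_{a_j}^{b_i}=1. \tag{2.2}$$
If $a_j\ne b_i$, this is a shorter reduced relation. If $a_j=b_i$, then $j>i+1$, and $J_{j-1}\dots J_{i+1}=1$ is a shorter reduced relation. Both are impossible.

(ii) By (i), $a'\ne b'$. Apply Proposition 1.3.2 to the relation $J_{b'}^{a'}(\Omega_{f'})\,J_a^b(g_*\Omega_f)=1$. Here
$$F_1(z)=g_*J_a^z(\Omega_f),\qquad F_2(z)=J_{a'}^z(\Omega_{f'}).$$
Lemma 2.3.2 excludes $i=j$, so $F_2\circ\psi=F_1$. The same lemma shows that $\psi=g$ is real and that $f'|g=f$.

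In particular, $g$ conjugates $\Gamma_f$ to $\Gamma_{f'}$ and takes cusps to cusps. By (2.1), $J_{a'}^{gz}(\Omega_{f'})=J_{ga}^{gz}(\Omega_{f'})$. Part (i) now gives $a'=ga$, and then $b'=gb$. $\square$

**Proof of Theorem 2.2.1 (ii).** Take a nonempty reduced word in the $J_a^z$ and their inverses $J_z^a$. Replace each adjacent pair $J_a^wJ_z^a$ by $J_z^w$; here $w\ne z$. The result is a reduced product, so it differs from $1$. $\square$

**2.5. Universality.** Assume that $\Gamma$ has cusps. Let $\Pi_0\subset\Pi$ be generated by the $J_a^b$ with $a,b$ cusps. This is the reduced coefficient group of [Ma2], 2.5–2.6. The Shimura cocycle based at any cusp defines a cuspidal class $\zeta_0\in H^1(P\Gamma,\Pi_0)$.

**2.5.1. Corollary.** *Let $N$ be any group on which $P\Gamma$ acts by automorphisms.*

*(i) A class in $H^1(P\Gamma,N)$ is cuspidal if and only if it is the image of $\zeta_0$ under an equivariant homomorphism $\phi:\Pi_0\to N$.*

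*(ii) Let $P\Gamma=PSL(2,\mathbf Z)$, with generators $\sigma z=-1/z$ and $\tau z=1/(1-z)$. Then $\phi\mapsto X=\phi(J_0^\infty)$ identifies the equivariant homomorphisms $\Pi_0\to N$ with the solutions of*
$$X\cdot\sigma X=1,\qquad X\cdot\tau X\cdot\tau^2X=1 .$$
*Thus these two Shimura–Eichler relations and their translates are defining relations for $\Pi_0$.*

**Proof.** (i) Images of $\zeta_0$ are clearly cuspidal. Conversely, let $v$ be a cocycle with cuspidal class. Let $P\Gamma$ act on the set $N$ by $n\mapsto v(\gamma)\,\gamma n$. Cuspidality means that the stabilizer of each cusp has a fixed point. Hence we can choose $n_a\in N$ for all cusps $a$ so that $n_{\gamma a}=v(\gamma)\,\gamma n_a$.

By Theorem 2.2.1 (ii), the formula $\phi(J_a^b):=n_b^{-1}n_a$ defines a homomorphism. It is equivariant, and
$$\phi(J^a_{\gamma a})=n_a^{-1}v(\gamma)\,\gamma n_a .$$

(ii) We have $\sigma\infty=\tau\infty=0$. So the cocycle $\gamma\mapsto\phi(J^\infty_{\gamma\infty})$ takes the value $X$ at both $\sigma$ and $\tau$. This gives the relations. It also shows that $X$ determines $\phi$, because the $J^\infty_{\gamma\infty}$ generate $\Pi_0$.

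Conversely, $PSL(2,\mathbf Z)$ is the free product of $\langle\sigma\rangle$ and $\langle\tau\rangle$. Any solution $X$ therefore defines a cocycle $v$ with $v(\sigma)=v(\tau)=X$ ([Ma2], 1.2.1). It equals $1$ at the generator $\sigma\tau$ of the stabilizer of $\infty$. We may then take $n_\infty=1$ in (i). $\square$

## §3. Closed geodesics

**3.1. Cyclic sums.** Let $T\subset SL(2,\mathbf C)$ be the diagonal torus. Take for $(A_v)$ the monomial basis of $V$, so that $\mathrm{diag}(t,t^{-1})$ multiplies $A_v$ by $t^{\mu(v)}$. Extend $\mu$ additively to words. The words with $\mu=0$ span the algebra of invariants $\mathcal O^T$.

Fix $\gamma=\mathrm{diag}(\lambda,\lambda^{-1})$ with $\lambda$ real and $|\lambda|>1$. For a letter $v$ and a word $w$ with $\mu(vw)=0$, put
$$C_{vw}(x):=\sum_{w=w'w''}\lambda^{\mu(w'')}\langle w''vw',x\rangle . \tag{3.1}$$
These sums are a form of the cyclic iterated integrals of [Ha].

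**3.1.1. Lemma.** *There is a class function $\chi$ with $\chi(x,\gamma)=C_{vw}(x)$ for all $x\in\Pi$.*

**Proof.** Let $n$ be the length of $vw$. The conjugacy class of $\gamma$ in $SL(2,\mathbf C)$ is closed and isomorphic to $SL(2,\mathbf C)/T$. The functional $\langle vw,\cdot\rangle$ on $V^{\otimes n}$ is $T$-invariant. It is therefore the value at $\gamma$ of an equivariant regular map from this conjugacy class to $(V^{\otimes n})^*$.

Extend this map to a polynomial map on $SL(2,\mathbf C)$, and project to the invariants using reductivity. We obtain a polynomial map $g\mapsto\ell_g$ with
$$\ell_{hgh^{-1}}=\ell_g\circ h_*^{-1},\qquad \ell_\gamma=\langle vw,\cdot\rangle .$$

Define $r_g(y_1\otimes\dots\otimes y_n):=y_2\otimes\dots\otimes y_n\otimes g_*y_1$. With $x_n$ the degree $n$ part of $x$, put
$$\chi(x,g):=\sum_{i=0}^{n-1}\ell_g(r_g^ix_n).$$
For $g=\gamma$ this is (3.1). It is invariant under conjugation by $SL(2,\mathbf C)$.

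Since $r_g^n=g_*$ and $\ell_g\circ g_*=\ell_g$, the linear functional $\chi(\cdot,g)$ is $r_g$-invariant. So $\chi(yy',g)=\chi(y'\,g_*y,g)$ for all series $y,y'$. Taking $y\in\Pi$ and $y'=y^{-1}x$ gives invariance under conjugation by $\Pi$. $\square$

**3.2. Moments as class functions.** Assume now that $\gamma\in\Gamma$. We let the base point of the cocycle vary, and put
$$M(z)=M_f(z):=J_{\gamma z}^z,\qquad\text{so that}\qquad dM=\Omega_fM-M\,\gamma_*\Omega_f . \tag{3.2}$$
We have $M(z)=J_{\gamma a}^z\cdot\gamma_*J_z^a$. By Fubini's theorem,
$$\int_{\gamma a}^a\langle w'',J_z^a\rangle\,\langle w',J_{\gamma a}^z\rangle\,\omega_v(z)=\langle w''vw',J^a_{\gamma a}\rangle .$$
Consequently,
$$\int_{\gamma a}^a\langle w,M\rangle\,\omega_v=C_{vw}(u(\gamma)). \tag{3.3}$$

The group $T\cap\Gamma_f$ acts on $H$ through an infinite cyclic group of dilations. Let $S_f$ be the quotient annulus, and let $c_f$ be the image of the imaginary axis, oriented downwards. The segment from $\gamma i$ to $i$ covers $c_f$ some number $m_f\ge1$ of times.

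For $\delta\in T\cap\Gamma_f$ we have $M(\delta z)=\delta_*M(z)$. Hence the functions $P(M)$, $P\in\mathcal O^T$, descend to $S_f$.

Let $P,Q\in\mathcal O^T$. By (3.2) and the shuffle relations, $P(M)\,dQ(M)$ is a linear combination of forms $\langle w,M\rangle\omega_v$ with $\mu(vw)=0$. Its coefficients depend only on $P$, $Q$ and $\lambda$. By (3.3) and Lemma 3.1.1, there is a class function $\chi_{P,Q}$, *independent of $f$*, such that
$$m_f\int_{c_f}P(M)\,dQ(M)=\chi_{P,Q}(\rho_f(\gamma)),\qquad \chi_{P,Q}(1,\gamma)=0. \tag{3.4}$$

Let $x_+,x_-\in\mathcal O$ be the coefficients of $e_1^{k-2}$ and $e_2^{k-2}$ in the first summand of $V$. They have $\mu=\pm(k-2)$, so $P_0:=x_+x_-$ lies in $\mathcal O^T$.

**3.2.1. Lemma.** *(i) The function $P_0(M_f)$ is unbounded on both components of $S_f\setminus c_f$.*

*(ii) Let $\gamma\in\Gamma\cap\Gamma'$. Suppose that $P_0(M_f(z))\ne0$, and that $P(M_f(z))=P(M_{f'}(z'))$ for all $P\in\mathcal O^T$. Then $z'=gz$ and $f'|g=f$ for some real $g\in T$.*

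**Proof.** (i) By (3.2), the derivatives of $x_+(M)$ and $x_-(M)$ are $(1-\lambda^{k-2})z^{k-2}\varphi$ and $(1-\lambda^{2-k})\varphi$. So $P_0(M)$ is wild by Lemma 2.3.1.

(ii) Put $y=M_f(z)$ and $y'=M_{f'}(z')$. We claim that they lie in one $T$-orbit. After moving $y$ by $T$, we may assume $x_+(y)=x_+(y')\ne0$. Then also $x_-(y)=x_-(y')\ne0$.

If $k-2$ divides $\mu(w)$, the product of $\langle w,\cdot\rangle$ with a suitable power of $x_+$ or $x_-$ lies in $\mathcal O^T$. Hence $\langle w,y\rangle=\langle w,y'\rangle$. Such words span the invariants of the subgroup of order $k-2$ in $T$. Invariants of a finite group separate its orbits, which proves the claim.

Now apply Proposition 2.4.1 (ii). $\square$

Taking $f'=f$, we see that the functions $P(M_f)$, $P\in\mathcal O^T$, satisfy condition 1.2.1 (b) on $S_f$.

**3.3. Proof of Theorem 2.2.1 (i).** If $G$ fixes $a\in\overline H$, the cocycle based at $a$ is identically $1$ on $G$.

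A discrete subgroup of $PSL(2,\mathbf R)$ without hyperbolic elements is finite cyclic, or is generated by a parabolic element. So if $G$ fixes no point of $\overline H$, it contains a hyperbolic $\gamma$. Conjugating $\Gamma$ and $f$ by means of (2.1), we may assume that $\gamma$ is as in 3.1.

Suppose that $\zeta$ is trivial on $G$. Then $\rho_f(\gamma)$ is conjugate to $(1,\gamma)$, and all the moments (3.4) vanish. Proposition 1.2.1, applied to $S_f$, now contradicts Lemma 3.2.1 (i). $\square$

**3.4. Proof of Theorem 2.2.1 (iii).** If $g$ exists, then $\rho_f(\gamma)$ and $\rho_{f'}(\gamma')$ are conjugate in $\mathcal G$ by (2.1).

Conversely, suppose that all class functions agree. The trace is a class function. So, after conjugating each set of data by a real matrix, we may assume that $\gamma=\gamma'$ is as in 3.1. It suffices to find a real $g\in T$ with $f'|g=f$.

Suppose there is none. On $S_f\sqcup S_{f'}$, consider the algebra of pairs $(P(M_f),P(M_{f'}))$ with $P\in\mathcal O^T$, and the chain $m_fc_f-m_{f'}c_{f'}$. Condition (a) of Proposition 1.2.1 is clear. Condition (b) follows from Lemma 3.2.1 (ii), and (c) from (3.4). The conclusion of that proposition contradicts Lemma 3.2.1 (i). $\square$

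**3.4.1. Corollary.** *For $\Gamma=SL(2,\mathbf Z)$ and $f=(\Delta)$, evaluations at distinct hyperbolic conjugacy classes are linearly independent functionals on the algebra of class functions.*

Indeed, they are distinct characters of this algebra.

## §4. Finite truncations

**4.1. Nearby points.** By a neighborhood of a cusp we mean a horodisc together with the cusp.

**4.1.1. Lemma.** *Each $p\in\overline H$ has a neighborhood in which the linear term of $J_a^b$ is nonzero for all $a\ne b$.*

**Proof.** For $p\in H$, put $E_j(z)=\int_p^z\varphi(w)(w-p)^jdw$, $j=0,1$. Near $p$, the function $E_0$ vanishes only at $p$. The quotient $E_1/E_0$ has a simple zero at $p$, so it is injective near $p$.

If $p$ is a cusp, move it to $\infty$ and put $E_j(z)=\int_\infty^z\varphi(w)w^jdw$. Let $q$ be the variable of the Fourier expansion of $\varphi$. For large $\mathrm{Im}\,z$ we have $E_0\ne0$, and $E_1/E_0-z$ is a holomorphic function of $q$ at $q=0$. So the derivative of $E_1/E_0$ has positive real part on a high half plane, and $E_1/E_0$ is injective there.

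In both cases $(E_0,E_1)$ is injective in a neighborhood of $p$. $\square$

**4.2. Integrals from arbitrary real points.** The series $J_b^a$ in general diverges when $b$ is a real point other than a cusp. We single out a part of it which converges at every real point. For $b\in H\cup\mathbf R$, put
$$x_b(z):=\int_b^z\varphi(w)(w-b)^{k-2}dw,\qquad \beta_b:=\frac{x_b^2\,dx_b}{z-b},\qquad \Theta_b:=B_0\beta_b+B_1x_b\beta_b ,$$
where $B_0,B_1$ are new letters. All paths leave $b$ vertically upwards.

Since $|\varphi(z)|\le C(\mathrm{Im}\,z)^{-k/2}$, at $z=b+is$ with $0<s\le1$ we have, uniformly in $b$,
$$x_b=O(s^{k/2-1}),\qquad \Theta_b=O(s^{3k/2-5})\,ds .$$
The last bound is integrable because $k\ge3$. By dominated convergence, the coefficients of $J_b^a(\Theta_b)$ are continuous in $(a,b)\in H\times(H\cup\mathbf R)$. If $\infty$ is a cusp, then $x_b(\infty)$ and $J_b^\infty(\Theta_b)$ are likewise continuous in $b$.

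For $a,b\in\overline H$ with $b\ne\infty$, the shuffle relations give the following.

$(*)$ *A coefficient of degree $m\ge1$ of $J_b^a(\Theta_b)$ is a linear combination of coefficients of $J_b^a(\Omega_f)$ of degrees between $1$ and $4m$.*

**4.2.1. Lemma.** *Let $b\in H\cup\mathbf R$. Suppose that $a=b+is$ with $s>0$, or that $a=\infty$ is a cusp. Then $J_b^a(\Theta_b)\ne1$.*

**Proof.** Let $y$ be a primitive of $\beta_b$. Up to a constant,
$$x_b^3=3(z-b)y-3\int y\,dz .$$
If $y$ were bounded in a half disc centered on $\mathbf R$, then $x_b^3$ would be bounded there too. This contradicts Lemma 2.3.1, so $y$ is wild.

Suppose $\psi^*\Theta_b=\Theta_b$. Then $\psi$ preserves $\beta_b$ and $x_b$, and hence also $z-b=x_b^2\,dx_b/\beta_b$. So $\psi=\mathrm{id}$. The lemma now follows from Proposition 1.3.2 with $n=1$. $\square$

**4.3. Proof of Theorem 2.2.1 (iv).** Suppose that for each $n$ there are $a_n\ne b_n$ such that $J_{b_n}^{a_n}(\Omega_f)-1$ has no terms of degree $\le n$. This property is preserved by the changes of coordinate (2.1). By $(*)$, in any coordinate in which $b_n\ne\infty$ we have, coefficientwise,
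$$J_{b_n}^{a_n}(\Theta_{b_n})\to1. \tag{4.1}$$
Moving the pairs by $\Gamma$ and passing to a subsequence, we may assume $a_n\to a\in\overline H$.

(A) *The case $a\in H$.* We may assume $b_n\to b$ in the closed disc $H\cup\partial H$. By Lemma 4.1.1, $b\ne a$. Choose the coordinate so that $a$ lies vertically above $b$. Then (4.1) gives $J_b^a(\Theta_b)=1$, contradicting Lemma 4.2.1.

(B) *The case of a cusp $a=\infty$.* By Lemma 4.1.1, for large $n$ the points $b_n$ differ from $\infty$ and have bounded imaginary parts. Translating the pairs by the stabilizer of $\infty$ and passing to a subsequence, we may assume $b_n\to b\in H\cup\mathbf R$.

We claim that $J_\infty^{a_n}(\Theta_{b_n})\to1$. Only the indices with $a_n\ne\infty$ need attention.

We have $\varphi(z)\sim\alpha e^{i\nu z}$ as $\mathrm{Im}\,z\to\infty$, with $\alpha\ne0$ and $\nu>0$. Also $|a_n-b_n|\to\infty$. So on the ray $z=a_n+is$, $s\ge0$,
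$$\varphi(z)(z-b_n)^{k-2}=\varphi(a_n)(a_n-b_n)^{k-2}\,e^{-\nu s}\,(1+\epsilon_n(s)),$$
where $\epsilon_n(s)\to0$ and $|\epsilon_n(s)|\le C(1+s)^{k-2}$. Hence, along this ray, the ratio of $\int|dx_{b_n}|$ to $|\int dx_{b_n}|$ tends to $1$.

Now $x_{b_n}(a_n)=0$, since the linear term of $J_{b_n}^{a_n}(\Omega_f)$ vanishes. Moreover, $x_{b_n}(\infty)$ is bounded. So $\int|dx_{b_n}|$ and $\sup|x_{b_n}|$ on the ray are bounded. Since $|z-b_n|\to\infty$ uniformly on the ray, we get $\int|\Theta_{b_n}|\to0$, which proves the claim.

From (4.1) and (1.1) we conclude that $J_b^\infty(\Theta_b)=1$. This again contradicts Lemma 4.2.1. $\square$

## §5. Weight two

**5.1. Passage to a compact curve.** Let all $k_i=2$. If $r=1$, then $\Pi\cong\mathbf C$ and $\zeta$ is the classical period homomorphism. We therefore assume $r\ge2$.

The forms $\omega_i=f_i\,dz$ are holomorphic on $X_\Gamma=\Gamma\backslash\overline H$. Let $X_\Gamma\to X$ be the map of compact curves defined by the field
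$$\mathbf C(X):=\mathbf C\bigl(\omega_2/\omega_1,\dots,\omega_r/\omega_1,\ d(\omega_2/\omega_1)/\omega_1\bigr).$$
The $\omega_i$ descend to $X$ and are holomorphic there. So $X$ has genus $\ge r$. If $f$ is a basis of $S_2(\Gamma)$, then $X=X_\Gamma$ by the Hurwitz formula.

Uniformize $X=\Sigma\backslash H$ by a new copy of $H$, with $\Sigma=\pi_1(X)$. Below, all integrals are taken on this copy. The group $\Sigma$ acts trivially on $\Pi$, and $u(\delta)=J^a_{\delta a}$ is a homomorphism $\Sigma\to\Pi$. The Shimura class is represented by its composition with the natural map $\theta:P\Gamma\to\Sigma$. For $X=X_\Gamma$, the kernel of $\theta$ is generated by the elliptic and parabolic elements.

**5.1.1. Theorem.** *(i) The map $u$ is injective. Hence $\zeta$ is trivial on $G\subset P\Gamma$ if and only if $G\subset\ker\theta$.*

*(ii) If $n\ge1$, $a_i\ne b_i$ and $a_{i+1}\notin\Sigma b_i$ for all $i$, then $J_{a_n}^{b_n}\dots J_{a_1}^{b_1}\ne1$.*

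*(iii) The cyclic sums $\gamma\mapsto\sum_{w=w'w''}\langle w''vw',u(\gamma)\rangle$ separate the conjugacy classes of $\Sigma$.*

**Proof.** Two remarks replace the lemmas of 2.3.

First, if $\psi^*\Omega_f=\Omega_f$, then $\psi$ preserves the generators of $\mathbf C(X)$. So it is the restriction of an element of $\Sigma$.

Second, let $E$ be a primitive on $H$ of a nonzero holomorphic form on $X$. It has a nonzero period, so it is unbounded. Elements of $\Sigma$ change $E$ by constants, and $X$ is compact. Hence the oscillation of $E$ on hyperbolic discs of radius $R$ tends to infinity with $R$, uniformly in the center. Thus $E$ is unbounded on every set containing arbitrarily large hyperbolic discs. In particular, it is wild.

(i) Put $F(z)=J_a^z$, so that $F(\delta z)=F(z)u(\delta)^{-1}$. Then $F$ descends to $S=\ker u\backslash H$. This surface is noncompact, since the image of $u$ is infinite.

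Suppose $\ker u\ne1$. Then $\pi_1(S)$ is a nontrivial free group. So $S$ contains a smooth simple closed curve $c$ which is not homologous to zero.

The functions $P(F)$, $P\in\mathcal O$, satisfy 1.2.1 (b) by Lemma 1.3.1 and the first remark. They satisfy (c) by (1.2). So they are bounded on some component $U$ of $S\setminus c$.

By the choice of $c$, the set $U$ is not relatively compact. It therefore contains points arbitrarily far from $c$, and its preimage in $H$ contains arbitrarily large discs. This contradicts the second remark.

(ii) Take a shortest relation of this kind. Proposition 1.3.2 gives $F_j\circ\delta=F_i$ with $\delta\in\Sigma$. Part (i) excludes $i=j$. Replacing $(a_j,b_j)$ by $(\delta^{-1}a_j,\delta^{-1}b_j)$, we may assume $F_j=F_i$. Then (2.2) yields a shorter relation of the same kind, exactly as in 2.4.1.

(iii) For $\gamma\ne1$, put $M_\gamma(z)=J^z_{\gamma z}$. It descends to the annulus $S_\gamma$, the quotient of $H$ by the centralizer of $\gamma$ in $\Sigma$.

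The computation (3.2)–(3.3) applies with the trivial action on $V$, and with $\mathcal O$ in place of $\mathcal O^T$. It expresses the moments $\int P(M_\gamma)\,dQ(M_\gamma)$ over the closed geodesic of $\gamma$ as linear combinations of cyclic sums. The coefficients are independent of $\gamma$.

Suppose $M_\gamma(z)=M_{\gamma'}(z')$. Part (ii), applied to $J_{z'}^{\gamma'z'}J_{\gamma z}^z=1$, gives $z'=\delta z$ with $\delta\in\Sigma$. Applied again, it gives $\gamma'z'=\delta\gamma z$. So $\gamma'=\delta\gamma\delta^{-1}$. Hence condition 1.2.1 (b) holds on $S_\gamma$, and it holds on $S_\gamma\sqcup S_{\gamma'}$ when $\gamma$ and $\gamma'$ are not conjugate.

Next, $M_\gamma(z)=J_a^z\,u(\gamma)\,(J_a^z)^{-1}$. Let $m$ be the lowest nonzero term of $u(\gamma)-1$. The term of $M_\gamma(z)$ in the next degree is a constant plus $[\int_a^z\Omega_f,\,m]$. Since $r\ge2$, the element $m$ is not central. So some coefficient of $M_\gamma$ is a primitive of a nonzero holomorphic form on $X$, and is wild.

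Now suppose that nonconjugate $\gamma,\gamma'\ne1$ have the same cyclic sums. Proposition 1.2.1 on $S_\gamma\sqcup S_{\gamma'}$ gives a contradiction, as in 3.4. If instead $\gamma'=1\ne\gamma$, all the cyclic sums vanish, and we use $S_\gamma$ alone, as in 3.3. $\square$

Theorems 2.2.1 and 5.1.1 together cover every family $f$ for which $\Pi$ is noncommutative.

## §6. Related work and open problems

**6.1. Modular symbols and class functions.** Manin and Marcolli [MaMar] developed the formalism of pseudo-measures, including the universal commutative one and a noncommutative version of the theory. The formal part of Corollary 2.5.1 follows their point of view. What is new is that the iterated integrals of any one cusp form of weight $\ge3$ realize the universal noncommutative object.

Matthes [Mat] proved linear independence of iterated integrals of quasimodular forms as *functions* of the endpoint. Theorem 2.2.1 concerns their *values* at arbitrary given points.

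Hain [Ha] constructed Hecke operators on the conjugacy classes of $SL(2,\mathbf Z)$ and, dually, on class functions of its relative completion. Corollary 3.4.1 shows that his pairing between the two is faithful on the span of the hyperbolic classes, even if one uses only $\Delta$.

**6.2. Uniqueness theorems for paths.** By Chen [Ch] and Hambly–Lyons [HamLy], the iterated integrals of a path in $\mathbf R^n$ determine it up to tree-like pieces. Applying this to $\int\Omega_f$ would require the integrals mixing $\Omega_f$ with $\overline\Omega_f$, and these are not coefficients of $J_a^b$. Holomorphic iterated integrals vanish on the boundary of any holomorphic disc, which is why §1 is needed.

Moment conditions and polynomial approximation have been applied to related vanishing problems in [PRY], [Bru] and [BoGe]. Theorem 5.1.1 (i) is the statement here closest to that literature and may be known to specialists. We included it because parts (ii) and (iii) rest on it.

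**6.3. Remarks on the hypotheses.**

(a) Hyperbolicity is necessary in Theorem 2.2.1 (iii). For any other $\gamma$, the element $\rho_f(\gamma)$ is conjugate to $(1,\gamma)$, and class functions see only the trace.

(b) The integer $d$ in part (iv) cannot be bounded in terms of the weight. Given $k$ and $d$, choose $\Gamma\subset SL(2,\mathbf Z)$ such that $\dim S_k(\Gamma)$ exceeds the number of words of length $\le d$ in $k-1$ letters. The coefficients of $J_0^\infty(\Omega_\varphi)$ of degrees $1,\dots,d$ are homogeneous polynomials of positive degree in $\varphi\in S_k(\Gamma)$. They therefore have a common zero $\varphi\ne0$.

(c) Part (iv) has no analog for $\Sigma$ in weight two, since the truncations of $\Pi$ are nilpotent.

(d) Outside §4, vanishing at the cusps was used only to admit cusps as endpoints. Hence part (ii), with $H$ in place of $\overline H$, and part (iii) hold for all holomorphic modular forms with $k_1\ge3$. This includes Eisenstein series.

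**6.4. Open problems.** We do not know whether parts (i) and (iii) of Theorem 2.2.1 hold in one finite degree, depending on $f$ but not on the closed geodesic. The compactness argument of §4 gives no explicit value of $d(f)$. Finally, we have determined the group relations between the series $J_a^b$. The algebraic relations over $\overline{\mathbf Q}$ between their individual coefficients are a question of transcendence, which our method does not address.
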